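\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\interp}[1]{\llbracket #1 \rrbracket}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\fle}{\preccurlyeq}
\newcommand{\dsup}{{\textstyle\bigsqcup}}
\newcommand{\dfd}{{\downarrow}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Core}{\mathrm{Core}}
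\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Term}{\mathrm{Term}}
\newcommand{\Initial}{\mathrm{Initial}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\guard}{\mathsf{guard}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\constr}{\mathsf{constr}}
\newcommand{\tsup}{\mathsf{sup}}
\newcommand{\lub}{\mathsf{lub}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\Ub}{\mathsf{Ub}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\join}{\mathsf{join}}
\newcommand{\sget}{\mathsf{get}}
\newcommand{\sput}{\mathsf{put}}

\title{Initial Algebras of Domains without Induction-Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In domain theory, an algebraic effect is modelled by a directed complete partial
order (DCPO) with continuous operations that satisfy given inequalities. Van
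Collem, Van der Weide, and Geuvers constructed initial algebras of this kind
predicatively, as quotient inductive-inductive types.

We obtain a stronger conclusion from a simpler assumption. We only assume
QW-types, which are quotient inductive types with one sort, total operations, and
unconditional equations. From these we construct initial DCPO algebras for a
larger class of signatures, in which arities may be posets or DCPOs, terms may
contain directed suprema, and inequalities may have infinitely many premises. The
construction is predicative, uses no choice, and gives algebras in the same
universe as before. The assumption is optimal, because the existence of initial
DCPO algebras, already for the original signatures, implies that of QW-types. The
main step is to derive initial models of all infinitary partial Horn theories
from QW-types. In particular, QW-types can encode conditional equations, a point
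left unresolved by Fiore, Pitts, and Steenkamp.

\medskip\noindent
\emph{Keywords:} domain theory, quotient inductive types, partial Horn theories,
algebraic effects.
\end{abstract}

\section{Introduction}

Domain theory interprets types as directed complete partial orders (DCPOs) and
programs as continuous maps~\cite{AJ}. Many computational effects fit into this
picture through operations and the laws between them~\cite{PP}. Nondeterminism,
for instance, has a binary choice operation, and state has operations for reading
and writing. The domain of computations is then a free algebra, and so the
semantics of effects depends on the existence of \emph{initial DCPO algebras}.

Constructing these is delicate if one has neither choice nor impredicativity. The
supremum is an infinitary operation, so lifting it to a quotient of a type of
terms asks for infinitely many choices of representatives. Van Collem, Van der
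Weide, and Geuvers~\cite{CWG}, extending the work of Altenkirch, Danielsson, and
Kraus on partiality~\cite{ADK}, avoid this problem with a \emph{quotient
inductive-inductive type} (QIIT)~\cite{ACDKF}, which generates the carrier, the
order, and the equality together. Their main theorem says that each of their
signatures has an initial algebra. We call those signatures \emph{basic}: the
arities are unordered types, and the laws are unconditional inequalities between
terms without suprema.

Their QIIT relies on three features. It defines a relation along with the
carrier, its supremum constructor takes proofs of that relation as arguments, and
its antisymmetry constructor is a conditional equation. None of these is
available in the simplest scheme of infinitary quotient inductive types, the
\emph{QW-types} of Fiore, Pitts, and Steenkamp~\cite{FPS20,FPS22}, which are
initial models of purely equational theories. Indeed, those authors point out
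that there is no obvious way to encode conditional equations in their
scheme~\cite[Section~1]{FPS22}. In this paper we show that QW-types can
simulate all three features.

\subsection{Contribution and Overview}

We fix universes $\UU : \VV$. Directed families are indexed by types in $\UU$,
and all theories and signatures consist of data in $\VV$. One may take $\VV$ to
be the successor universe $\UU^+$, as in~\cite{CWG}. Throughout, $\WW$ is a
universe that includes $\VV$. A model or algebra is \emph{$\WW$-initial} if it
lives in $\VV$ and has a unique morphism to each model or algebra in $\WW$.

\begin{theorem}\label{thm:main}
Consider the following statements.
\begin{description}
\item[$\mathrm{QW}(\WW)$.] Every equational theory has a $\WW$-initial model.
\item[$\mathrm{Horn}(\WW)$.] Every many-sorted infinitary partial Horn theory has
  a $\WW$-initial model.
\item[$\mathrm{Sig}(\WW)$.] Every signature, where we allow ordered arities,
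  suprema in terms, and conditional inequalities, has a $\WW$-initial DCPO
  algebra.
\item[$\mathrm{Basic}(\WW)$.] Every basic signature has a $\WW$-initial DCPO
  algebra.
\end{description}
Then, predicatively and without choice,
\[
\mathrm{QW}(\WW^+) \;\Longrightarrow\; \mathrm{Horn}(\WW) \;\Longrightarrow\;
\mathrm{Sig}(\WW) \;\Longrightarrow\; \mathrm{Basic}(\WW) \;\Longrightarrow\;
\mathrm{QW}(\WW).
\]
If initiality is required with respect to all universes, as is usual for
inductive types, then the four statements are equivalent.
\end{theorem}

The main theorem of~\cite{CWG} derives $\mathrm{Basic}$ from QIITs.
Theorem~\ref{thm:main} replaces the assumption by QW-types, extends the
conclusion to more expressive signatures (Proposition~\ref{prop:strict}), and
shows that no weaker assumption suffices. We also prove that the recursion
principle is continuous in parameters (Theorem~\ref{thm:param}). Combined with
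the main result of~\cite{FPS22}, our theorem gives initial DCPO algebras in a
large class of toposes without postulating any quotient inductive type
(Corollary~\ref{cor:wisc}).

Section~\ref{sec:prelims} recalls QW-types, and Section~\ref{sec:models} uses them
to construct initial models of Horn theories. Signatures and their algebras are
defined in Sections~\ref{sec:signatures} and~\ref{sec:algebras}, with bounded
joins as the running example. Section~\ref{sec:initial} constructs the initial
algebra and completes the proof of Theorem~\ref{thm:main}. Examples follow in
Section~\ref{sec:examples}, related work in Section~\ref{sec:related}, and open
questions in Section~\ref{sec:conclusion}.

\subsection{Foundations}

We work in Martin-L\"of type theory with cumulative universes, W-types,
propositional truncation, and extensionality for functions and propositions. The
quantifier $\exists$ and the word ``inhabited'' are truncated. We do not assume
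univalence, choice, excluded middle, or resizing, except where a statement says
so. The propositions in $\WW$ form a set $\Omega_\WW$, which lives in $\WW^+$. A
structure \emph{lives in} $\WW$ if its carriers do and its relations take values
in $\Omega_\WW$. In contrast to~\cite{CWG}, our computation rules are
propositional equalities, and our proofs have not been checked in a proof
assistant.

\section{Preliminaries on Quotient Inductive Types}\label{sec:prelims}

Suppose that we have a type $A : \VV$ of operations with arities $B_a : \VV$. The
terms over a type $Y$ of variables are generated by the elements of $Y$ and by
$a(t)$, where $t$ is a $B_a$-indexed family of terms. An \emph{interpretation} of
the operations is a set $M$ with a map $(B_a \to M) \to M$ for each $a$. Every
assignment $\rho : Y \to M$ gives each term $t$ a value $\interp{t}_\rho : M$. A
\emph{homomorphism} is a map that commutes with the operations.

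\begin{definition}
A \textbf{conditional theory} consists of operations as above, a type $E : \VV$,
and for each $e : E$ types $Y_e, J_e : \VV$ and a conditional equation
\[
(p_{e,j} = q_{e,j})_{j : J_e} \;\Rightarrow\; l_e = r_e
\]
between terms over $Y_e$. A \textbf{model} is an interpretation in which, for
each $e$, every assignment that satisfies all the premises satisfies the
conclusion. The theory is \textbf{equational} if each $J_e$ is the empty type.
\end{definition}

The \emph{QW-type}~\cite{FPS20,FPS22} of an equational theory is the quotient
inductive type $Q : \VV$ with the constructors
\[
\frac{a : A \qquad x : B_a \to Q}{a(x) : Q}
\qquad\quad
\frac{e : E \qquad \rho : Y_e \to Q}{\interp{l_e}_\rho = \interp{r_e}_\rho}
\qquad\quad
\frac{}{\mathrm{isSet}(Q)}.
\]
Its elimination principle into $\WW$ says that $Q$ is $\WW$-initial. We only use
the existence part of this property.

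\begin{definition}
A model is \textbf{weakly $\WW$-initial} if it lives in $\VV$ and comes with a
homomorphism to each model in $\WW$. We use the same terminology for the other
kinds of models and algebras below.
\end{definition}

\section{Constructions of Initial Models}\label{sec:models}

In this section we prove the first implication of Theorem~\ref{thm:main}. We
translate a Horn theory into a conditional theory, and that one into an
equational theory. The translations change the category of models. However, each
model of the equational theory has a \emph{core} that is a model of the Horn
theory, and each model of the Horn theory is such a core. This is enough to
transfer weak initiality, and uniqueness is restored afterwards.

\subsection{Horn Theories}

We use an infinitary version of the partial Horn theories of Palmgren and
Vickers~\cite{PV}. Symbols are only applied to variables; the proof of
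Corollary~\ref{cor:conditional} shows how to express nested terms.

Given a set $S$ of sorts, a \emph{sorted type} is a family $Y = (Y_s)_{s : S}$,
and we put $|Y| = \sum_{s : S} Y_s$. A map of sorted types is a family of maps,
one for each sort.

\begin{definition}
A \textbf{language} consists of a set $S : \VV$ of sorts and two types in $\VV$,
of relation symbols and of function symbols. Each symbol has an arity $\ar(R)$ or
$\ar(f)$, which is a sorted type in $\VV$, and each function symbol has a result
sort. The \textbf{atoms} over a sorted type $Y$ of variables are
\[
y = y', \qquad R(v), \qquad f(v) \simeq y, \qquad f(v)\dfd,
\]
where $v$ is a map from the arity of the symbol to $Y$ and the sorts match. A
\textbf{clause} $(\varphi_j)_{j : J} \vdash \psi$ consists of a sorted type $Y$
in $\VV$, a type $J : \VV$, and atoms $\varphi_j, \psi$ over $Y$. A
\textbf{Horn theory} is a language with a family of clauses indexed by a type in
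$\VV$.
\end{definition}

\begin{definition}
A \textbf{structure} is a sorted set $X$ with a predicate $R^X$ on
$\ar(R) \to X$ for each relation symbol, and a single-valued relation
$f^X(x) \simeq x'$ between $x : \ar(f) \to X$ and $x' : X_s$ for each function
symbol $f$ of result sort $s$. We read $f^X(x)\dfd$ as
$\exists x'.\, f^X(x) \simeq x'$. A structure is a \textbf{model} if every
assignment that satisfies the premises of a clause satisfies its conclusion. A
\textbf{homomorphism} is a map of sorted sets that preserves all these predicates
and relations.
\end{definition}

Since $f^X$ is single-valued, we can extract the value $x'$ from a proof of
$f^X(x)\dfd$ without choice.

\subsection{Removing Relations and Partial Operations}

Let $\TT$ be a Horn theory. The conditional theory $\TT^{\mathrm{tot}}$ has a
constant $\true$, a unary operation $\el_s$ for each sort, and operations
$\hat R$ and $\hat f$ of arities $|\ar(R)|$ and $|\ar(f)|$. To each atom
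$\varphi$ we assign an equation $\hat\varphi$ as follows, where $s$ is the result
sort of $f$.
\[
\begin{array}{c|cccc}
\varphi & y = y' & R(v) & f(v) \simeq y & f(v)\dfd \\ \hline
\rule{0pt}{2.7ex}\hat\varphi & y = y' & \hat R(v) = \true & \hat f(v) = y &
\el_s(\hat f(v)) = \true
\end{array}
\]
A clause $(\varphi_j)_{j : J} \vdash \psi$ over $Y$ gives the following
conditional equation over $|Y|$:
\begin{equation}\label{eq:tot}
(\el_s(y) = \true)_{(s,y) : |Y|},\ (\hat\varphi_j)_{j : J}
\;\Rightarrow\; \hat\psi .
\end{equation}

\begin{definition}
Let $M$ interpret the operations of $\TT^{\mathrm{tot}}$. Its \textbf{core} is
the structure with carriers $\Core(M)_s = \{ m : M \mid \el_s(m) = \true \}$, in
which $R(x)$ means $\hat R(x) = \true$ and $f(x) \simeq x'$ means
$\hat f(x) = x'$.
\end{definition}

\begin{lemma}\label{lem:core}
An interpretation $M$ is a model of $\TT^{\mathrm{tot}}$ if and only if
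$\Core(M)$ is a model of $\TT$. Every homomorphism $M \to M'$ restricts to a
homomorphism $\Core(M) \to \Core(M')$.
\end{lemma}
\begin{proof}
An assignment $|Y| \to M$ that satisfies the first group of premises
in~\eqref{eq:tot} is the same as an assignment $Y \to \Core(M)$. In each of the
four cases of the table, it satisfies $\hat\varphi$ in $M$ exactly when it
satisfies $\varphi$ in $\Core(M)$. This proves the first claim. The carriers and
relations of the core are defined by equations, and homomorphisms preserve these.
\end{proof}

Next we show that each model of $\TT$ is the core of a model whose carrier is a
type of predicates $Z \to \Omega_\WW$ with $Z : \WW$. This carrier is a set in
$\WW^+$. By extensionality, an equality $u = v$ between its elements is
equivalent to $\forall z.\, u(z) \leftrightarrow v(z)$, which is a proposition in
$\WW$. The same holds for families of predicates indexed by a type in $\VV$. When
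such an equality occurs in the definition of a predicate, we mean this equivalent
in $\WW$.

\begin{lemma}\label{lem:power}
Let $X$ be a model of $\TT$ in $\WW$, and let $Z = |X| + \mathbf{1}$. The set
$K = (Z \to \Omega_\WW)$ carries a model of $\TT^{\mathrm{tot}}$ whose core is
isomorphic to $X$.
\end{lemma}
\begin{proof}
For $P : \Omega_\WW$, let $[P] : K$ be the constant predicate $\lambda z.\,P$.
Since $Z$ has an element, $[P] = [\top]$ holds if and only if $P$ does. For
$x : X_s$, let $\eta_s(x) = \lambda z.\,(z = \mathrm{inl}(s,x))$. Since $S$ is a
set, each $\eta_s$ is injective. For a tuple $x$ of elements of $X$, we write
$\eta x$ for its componentwise image. Define
\begin{align*}
\true &= [\top], \\
\el_s(u) &= [\,\exists x : X_s.\ u = \eta_s(x)\,], \\
\hat R(u) &= [\,\exists x : \ar(R) \to X.\ u = \eta x \wedge R^X(x)\,], \\
\hat f(u) &= \lambda z.\ \exists x : \ar(f) \to X.\ \exists x' : X_s.\
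  u = \eta x \wedge f^X(x) \simeq x' \wedge z = \mathrm{inl}(s,x'),
\end{align*}
where in the last line $s$ is the result sort of $f$. All quantifiers range over
types in $\WW$.

By the definition of $\el_s$, the injection $\eta_s$ has image $\Core(K)_s$, so it
is a bijection $X_s \to \Core(K)_s$. By injectivity, $\hat R(\eta x) = [R^X(x)]$,
which equals $\true$ exactly when $R^X(x)$ holds. Likewise,
\[
\hat f(\eta x) = \lambda z.\ \exists x'.\ f^X(x) \simeq x' \wedge z = \mathrm{inl}(s,x').
\]
If $f^X(x) \simeq x''$, then this predicate equals $\eta_s(x'')$, because $f^X$ is
single-valued. Conversely, if it equals $\eta_s(x'')$, then evaluating at
$\mathrm{inl}(s,x'')$ gives $f^X(x) \simeq x''$. Hence $\eta$ is an isomorphism
of structures $X \cong \Core(K)$, and $K$ is a model by Lemma~\ref{lem:core}.
\end{proof}

\subsection{Removing Premises}

Let $\CC$ be a conditional theory. The equational theory $\CC^{\mathrm{eq}}$ has
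the operations of $\CC$ and, for each $e : E$, an operation $\guard_e$ of arity
$J_e + J_e + \mathbf{1}$. In place of the conditional equation $e$ it has the two
equations
\begin{align}
\guard_e(u, u, w) &= w, \tag{G1}\label{eq:g1} \\
\guard_e(p_e, q_e, l_e) &= \guard_e(p_e, q_e, r_e). \tag{G2}\label{eq:g2}
\end{align}
In~\eqref{eq:g1}, $u$ is a $J_e$-indexed family of variables and $w$ is one more
variable. In~\eqref{eq:g2}, the variables are those of $Y_e$, and $p_e$ and $q_e$
are the families of left and right sides of the premises.

This is an infinitary variant of the encoding of Horn clauses by an ``if equal''
operation, which is used in automated theorem proving~\cite{CS}. Classically, one
interprets such an operation by a case distinction on equality, which is not
available to us. On a type of predicates no case distinction is needed, and this
is the reason for the choice of carrier in Lemma~\ref{lem:power}.

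\begin{lemma}\label{lem:guard}
Let $\CC$ be a conditional theory.
\begin{enumerate}
\item[(i)] Every model of $\CC^{\mathrm{eq}}$ is a model of $\CC$.
\item[(ii)] Every model of $\CC$ with carrier $Z \to \Omega_\WW$, where
  $Z : \WW$, extends to a model of $\CC^{\mathrm{eq}}$ on the same carrier.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $e$ and an assignment, we write $p, q, l, r$ for the values of
$p_e, q_e, l_e, r_e$.

(i) If the premises hold, then $p = q$ by function extensionality, and so
\[
l = \guard_e(p,p,l) = \guard_e(p,q,l) = \guard_e(p,q,r) = \guard_e(p,p,r) = r .
\]

(ii) Put $\guard_e(u,v,w) = \lambda z.\ (u = v) \wedge w(z)$.
Equation~\eqref{eq:g1} holds because $u = u$ is true. For~\eqref{eq:g2}, we must
show for each $z$ that $(p = q) \wedge l(z)$ is equivalent to
$(p = q) \wedge r(z)$. Either side gives $p = q$, and then $l = r$, because we
have a model of $\CC$.
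\end{proof}

\begin{proposition}\label{prop:weak}
Let $\TT$ be a Horn theory. If $Q$ is a weakly $\WW^+$-initial model of the
equational theory $(\TT^{\mathrm{tot}})^{\mathrm{eq}}$, then $\Core(Q)$ is a
weakly $\WW$-initial model of $\TT$.
\end{proposition}
\begin{proof}
The structure $\Core(Q)$ lives in $\VV$, and it is a model of $\TT$ by
Lemmas~\ref{lem:guard}(i) and~\ref{lem:core}. Let $X$ be a model of $\TT$ in
$\WW$. By Lemmas~\ref{lem:power} and~\ref{lem:guard}(ii), there is a model $K$ of
$(\TT^{\mathrm{tot}})^{\mathrm{eq}}$ in $\WW^+$ with $\Core(K) \cong X$. The
homomorphism $Q \to K$ restricts to a homomorphism
$\Core(Q) \to \Core(K) \cong X$.
\end{proof}

The large type $K$ is only used as a target of recursion. It does not occur in
the definition of $\Core(Q)$, which therefore stays in $\VV$.

\subsection{Initial Models}

The standard way to get an initial model from a weakly initial one is to take its
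least submodel. Predicatively, we cannot define this as an intersection.
Truncating an ordinary inductive family does not work either, since closure under
an infinitary rule would ask us to choose a derivation for each premise. Instead,
we use weak initiality a second time.

A \emph{rule system} on $Z : \VV$ is a family of rules, indexed by a type in
$\VV$. Each rule has a family of premises $J \to Z$ with $J : \VV$, and a
conclusion in $Z$. A predicate on $Z$ is \emph{closed} if it holds of the
conclusion of a rule whenever it holds of all its premises.

\begin{lemma}\label{lem:least}
Suppose that every Horn theory has a weakly $\WW$-initial model. Then every rule
system on $Z$ has a closed predicate $P : Z \to \Omega_\VV$ that is contained in
each closed predicate $Z \to \Omega_\WW$.
\end{lemma}
\begin{proof}
Take the Horn theory without sorts and function symbols that has a nullary
relation symbol for each $z : Z$ and a clause for each rule. Its models in a
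universe are the closed predicates with values in that universe, and its
homomorphisms are inclusions of predicates.
\end{proof}

\begin{theorem}\label{thm:horn}
If every equational theory has a weakly $\WW^+$-initial model, then every Horn
theory has a $\WW$-initial model.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:weak}, every Horn theory has a weakly $\WW$-initial
model. Let $X$ be such a model of $\TT$. Consider the rule system on $|X|$ that
has, for all $f, x, x'$ with $f^X(x) \simeq x'$, a rule whose premises are the
components of $x$ and whose conclusion is $x'$. Let $P$ be the predicate given by
Lemma~\ref{lem:least}, and let $X^\circ$ be the restriction of the structure $X$
to $P$.

Under an assignment in $X^\circ$, an atom holds in $X^\circ$ if and only if it
holds in $X$. For $f(v)\dfd$ this is because $P$ is closed, and for the other
atoms it is the definition. Hence $X^\circ$ is a model. It is weakly
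$\WW$-initial, because the inclusion $X^\circ \to X$ is a homomorphism.

Let $h, h' : X^\circ \to X'$ be homomorphisms to a model in $\WW$, and let $P'$
hold of the elements of $P$ on which $h$ and $h'$ agree. Suppose that
$f^X(x) \simeq x'$ and that $P'$ holds of all components of $x$. Then $P(x')$
holds, and $h \circ x = h' \circ x$. Both $h(x')$ and $h'(x')$ are values of
$f^{X'}$ at this tuple, so they are equal. Thus $P'$ is closed. It therefore
contains $P$, and $h = h'$.
\end{proof}

\begin{corollary}\label{cor:conditional}
Under the same hypothesis, every conditional theory has a $\WW$-initial model.
\end{corollary}
\begin{proof}
Take the Horn theory with one sort, a function symbol for each operation $a$, and
a function symbol $F_t$ of arity $Y_e$ for each $e$ and each term $t$ over $Y_e$.
Writing $\rho$ for a $Y_e$-indexed family of variables, its clauses are
\begin{gather*}
\vdash a(x)\dfd, \qquad\quad
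\vdash F_y(\rho) \simeq \rho_y, \qquad\quad
(F_{t_b}(\rho) \simeq x_b)_{b},\ a(x) \simeq z \vdash F_{a(t)}(\rho) \simeq z, \\
(F_{p_{e,j}}(\rho) \simeq x_j,\ F_{q_{e,j}}(\rho) \simeq x_j)_{j},\
F_{l_e}(\rho) \simeq z \vdash F_{r_e}(\rho) \simeq z .
\end{gather*}
By induction on $t$, the first line says that the operations are total and that
$F_t$ is the map $\rho \mapsto \interp{t}_\rho$. The second line then says that
the conditional equations hold. So both theories have the same models and
homomorphisms, and Theorem~\ref{thm:horn} applies.
\end{proof}

\begin{remark}\label{rem:resizing}
The universe $\WW^+$ is only needed to contain $Z \to \Omega_\WW$. Suppose that
there is a set $\Omega : \VV$ of propositions such that every proposition is
equivalent to one in $\Omega$. Then we can use $Z \to \Omega$ instead, and all
results of this section hold with $\WW$ in place of $\WW^+$.
\end{remark}

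\section{Signatures}\label{sec:signatures}

We now turn to domains. A family $\alpha : I \to X$ in a preorder is
\emph{directed} if $I$ is inhabited and
$\forall i, j.\, \exists k.\ \alpha_i \sle \alpha_k \wedge \alpha_j \sle \alpha_k$.
From here on, $I$ always denotes a type in $\UU$. A \emph{DCPO} is a poset in
which each such family has a supremum $\dsup\alpha$, and a map is
\emph{continuous} if it is monotone and preserves these suprema. We use the
standard products and function spaces of DCPOs, whose suprema are computed
pointwise~\cite{dJE}.

Our running example is the theory of DCPOs in which any two elements with a
common upper bound have a join. Its operation takes triples $(x,y,z)$ with
$x \sle z$ and $y \sle z$, so its arity has an order. To treat unordered types,
posets, and DCPOs together, we take as arities the presentations of Jung,
Moshier, and Vickers~\cite{JMV}.

\begin{definition}
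An \textbf{arity} is a type $B : \VV$ with a preorder
${\le} : B \to B \to \Omega_\VV$ and a family of \emph{covers}, indexed by a type
in $\VV$. A cover $\kappa$ consists of an element $b_\kappa : B$ and a directed
family $\beta_\kappa : I_\kappa \to B$. A map $g$ from $B$ to a DCPO $X$ is
\textbf{admissible} if it is monotone and
$g(b_\kappa) \sle \dsup (g \circ \beta_\kappa)$ for each cover $\kappa$. We write
$[B \to X]$ for the set of admissible maps with the pointwise order.
\end{definition}

The pointwise supremum $g$ of a directed family $(g_i)_i$ of admissible maps is
admissible, since it is monotone and
$g_i(b_\kappa) \sle \dsup(g_i \circ \beta_\kappa) \sle \dsup(g \circ \beta_\kappa)$
for all $i$. Hence $[B \to X]$ is a DCPO. An admissible map followed by a
continuous map is again admissible.

There are three main cases. A type $B$ gives a \emph{discrete} arity, which has
the preorder $\|b = b'\|$ and no covers, and for which all maps are admissible.
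For a poset without covers, the admissible maps are the monotone ones. A DCPO
gives an arity with a cover $(\dsup\beta, \beta)$ for each directed family
$\beta$, and then the admissible maps are the continuous ones.

\begin{definition}
A \textbf{presignature} consists of a type $A : \VV$ of operation names and, for
each $a : A$, an arity $B_a$ and a DCPO $C_a$ in $\VV$, called the constant of
$a$. For $Y : \VV$, the type $\Term(Y)$ of \textbf{terms} is generated by
\[
\frac{y : Y}{\var(y)}
\qquad
\frac{a : A \quad t : B_a \to \Term(Y) \quad c : C_a}{\constr_a(t,c)}
\qquad
\frac{I : \UU \quad t : I \to \Term(Y)}{\tsup_I(t)} .
\]
\end{definition}

In both rules $t$ is an arbitrary function, so $\Term(Y)$ is a W-type. It lives in
$\VV$ because $\UU : \VV$.

\begin{definition}
A \textbf{signature} $\Sigma$ consists of a presignature, a type $E : \VV$, and
for each $e : E$ types $Y_e, J_e : \VV$ and a \textbf{conditional inequality}
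\[
(p_{e,j} \fle q_{e,j})_{j : J_e} \;\Rightarrow\; l_e \fle r_e
\]
between terms in $\Term(Y_e)$. It is \textbf{basic} if its arities are discrete,
each $J_e$ is empty, and $\tsup$ does not occur in its inequalities.
\end{definition}

The basic signatures are those of~\cite[Section~4]{CWG}, with all their components
taken in $\VV$. In examples we omit $\var$ and trivial constants, and we write
$l = r$ for the pair of inequalities $l \fle r$ and $r \fle l$.

\begin{example}\label{ex:join}
The signature $\Sigma_{\mathrm{bj}}$ of bounded joins has one operation $\join$
with constant $\mathbf{1}$. Its arity is the poset $\{0,1,2\}$ generated by
$0 \le 2$ and $1 \le 2$, without covers. The inequalities are
\[
x \fle \join(x,y,z), \qquad y \fle \join(x,y,z), \qquad
x \fle w,\ y \fle w \;\Rightarrow\; \join(x,y,z) \fle w .
\]
\end{example}

\section{Algebras}\label{sec:algebras}

As in~\cite{CWG}, we first interpret the operations and then impose the
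inequalities. We fix a signature $\Sigma$.

\begin{definition}
A \textbf{prealgebra} is a DCPO $X$ with a continuous map
$\op_a : [B_a \to X] \times C_a \to X$ for each $a : A$. A \textbf{morphism} of
prealgebras is a continuous map $h$ such that
$h(\op_a(g,c)) = \op_a(h \circ g, c)$ for all $a, g, c$.
\end{definition}

A term need not have a value. For instance, $\join(x,y,z)$ only has one if $z$ is
an upper bound of $x$ and $y$. We therefore define evaluation as a relation.

\begin{definition}
Let $X$ be a prealgebra and $\rho : Y \to X$. The proposition
$t \Downarrow_\rho x$, read as ``$t$ has \textbf{value} $x$'', is defined by
recursion on $t$:
\begin{align*}
\var(y) \Downarrow_\rho x
  &\iff \rho(y) = x, \\
\constr_a(t,c) \Downarrow_\rho x
  &\iff \exists g : [B_a \to X].\ (\forall b.\ t_b \Downarrow_\rho g(b)) \wedge \op_a(g,c) = x, \\
\tsup_I(t) \Downarrow_\rho x
  &\iff \exists \text{ directed } \alpha : I \to X.\
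    (\forall i.\ t_i \Downarrow_\rho \alpha_i) \wedge \dsup\alpha = x .
\end{align*}
\end{definition}

By induction, each term has at most one value.

\begin{definition}\label{def:valid}
The inequality $e$ is \textbf{valid} in a prealgebra $X$ if the following holds
for all $\rho : Y_e \to X$, all $x, y : J_e \to X$, and all $z, w : X$:
\[
\bigl(\forall j.\ p_{e,j} \Downarrow_\rho x_j \wedge q_{e,j} \Downarrow_\rho y_j
\wedge x_j \sle y_j\bigr) \wedge l_e \Downarrow_\rho z \wedge r_e \Downarrow_\rho w
\;\Longrightarrow\; z \sle w .
\]
An \textbf{algebra} is a prealgebra in which all inequalities of $\Sigma$ are
valid. Morphisms of algebras are morphisms of the underlying prealgebras.
\end{definition}

If the arities are discrete, then every term without $\tsup$ has a value. So for
a basic signature we get exactly the algebras and morphisms
of~\cite[Section~5]{CWG}. The next lemma lets us form subalgebras and algebras of
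functions.

\begin{lemma}\label{lem:reflect}
Let $X$ be a prealgebra and let $h_k : X \to X_k$ be a family of morphisms to
algebras. Suppose that $z \sle w$ whenever $h_k(z) \sle h_k(w)$ for all $k$. Then
$X$ is an algebra.
\end{lemma}
\begin{proof}
A morphism $h$ preserves admissible maps, directed families, operations, and
suprema. By induction on $t$, it follows that $t \Downarrow_\rho x$ implies
$t \Downarrow_{h \circ \rho} h(x)$. So if $\rho, x, y, z, w$ satisfy the
hypothesis in Definition~\ref{def:valid}, then so do their images under each
$h_k$. This gives $h_k(z) \sle h_k(w)$ for all $k$, and hence $z \sle w$.
\end{proof}

\section{Initial Algebra}\label{sec:initial}

We construct the initial algebra from a Horn theory in
Section~\ref{sec:construction}, and we prove its elimination principles in
Section~\ref{sec:initiality}. The converse direction is treated in
Section~\ref{sec:necessity}.

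\subsection{Construction of the Initial Algebra}\label{sec:construction}

We associate a Horn theory $\TT_\Sigma$ with one sort to the signature $\Sigma$.
The definitions of directedness and of evaluation contain existential
quantifiers, which are not allowed in a clause. These notions only occur as
hypotheses, however, so we can replace them by auxiliary relations.

Let $B_*$ be the discrete arity $\mathbf{1}$, and let $n$ range over
$A + \{*\}$. The symbols of $\TT_\Sigma$ are
\begin{itemize}
\item a binary relation symbol $\sle$;
\item a relation symbol $\Ub_{n,I,i,j}$ of arity $I \times B_n$ for all $n$,
  $I : \UU$, and $i, j : I$;
\item a relation symbol $\Val_t$ of arity $Y_e + \mathbf{1}$ for all $e : E$ and
  $t : \Term(Y_e)$;
\item a function symbol $\lub_I$ of arity $I$ for each $I : \UU$;
\item a function symbol $\app_{a,c}$ of arity $B_a$ for all $a : A$ and
  $c : C_a$.
\end{itemize}
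We write $\Dir_{n,I}(G)$ for the family of atoms
$(\Ub_{n,I,i,j}(G))_{i,j : I}$, and we identify $I \times B_*$ with $I$.

The clauses are listed in Figure~\ref{fig:clauses}. There, the letters
$x, y, z, w, \alpha, g, g', G, \rho$ stand for disjoint families of distinct
variables, or for single variables. The remaining free letters are parameters,
and there is one clause for each of their values. Since $\UU : \VV$, the symbols,
the clauses, and the premises of each clause are all indexed by types in $\VV$.

\begin{figure}[t]
\small
\begin{align}
&\vdash x \sle x \qquad\quad
 x \sle y,\ y \sle z \vdash x \sle z \qquad\quad
 x \sle y,\ y \sle x \vdash x = y \tag{H1}\label{h1}\\[3pt]
&(G_{i,b} \sle G_{k,b},\ G_{j,b} \sle G_{k,b})_{b : B_n}
 \vdash \Ub_{n,I,i,j}(G) \tag{H2}\label{h2}\\[3pt]
&\Dir_{*,I}(\alpha) \vdash \lub_I(\alpha)\dfd
 \qquad (I \text{ inhabited}) \tag{H3}\label{h3}\\[3pt]
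&\lub_I(\alpha) \simeq z \vdash \alpha_i \sle z \qquad\quad
 \lub_I(\alpha) \simeq z,\ (\alpha_i \sle w)_{i} \vdash z \sle w
 \tag{H4}\label{h4}\\[9pt]
&(g_b \sle g_{b'})_{b \le b'},\
 (\lub_{I_\kappa}(g \circ \beta_\kappa) \simeq z_\kappa,\ g_{b_\kappa} \sle z_\kappa)_{\kappa}
 \vdash \app_{a,c}(g)\dfd \tag{H5}\label{h5}\\[3pt]
&(g_b \sle g'_b)_{b},\ \app_{a,c}(g) \simeq z,\ \app_{a,c'}(g') \simeq w
 \vdash z \sle w \qquad (c \sle c') \tag{H6}\label{h6}\\[3pt]
&(\app_{a,\gamma_i}(g) \simeq y_i,\ y_i \sle w)_{i},\
 \app_{a,c}(g) \simeq z \vdash z \sle w \notag\\
&\qquad (\gamma : I \to C_a \text{ directed with supremum } c)
 \tag{H7}\label{h7}\\[3pt]
&\Dir_{a,I}(G),\ (\lub_I(G_{-,b}) \simeq g_b)_{b},\
 (\app_{a,c}(G_{i,-}) \simeq y_i,\ y_i \sle w)_{i}, \notag\\
&\qquad \app_{a,c}(g) \simeq z \vdash z \sle w
 \qquad (I \text{ inhabited}) \tag{H8}\label{h8}\\[9pt]
&\vdash \Val_{\var(v)}(\rho, \rho_v) \qquad (v : Y_e) \notag\\
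&(\Val_{t_b}(\rho, g_b))_{b},\ \app_{a,c}(g) \simeq z
 \vdash \Val_{\constr_a(t,c)}(\rho, z) \tag{H9}\label{h9}\\
&(\Val_{t_i}(\rho, \alpha_i))_{i},\ \lub_I(\alpha) \simeq z
 \vdash \Val_{\tsup_I(t)}(\rho, z) \notag\\[3pt]
&(\Val_{p_{e,j}}(\rho, x_j),\ \Val_{q_{e,j}}(\rho, y_j),\ x_j \sle y_j)_{j},\
 \Val_{l_e}(\rho, z),\ \Val_{r_e}(\rho, w) \vdash z \sle w
 \tag{H10}\label{h10}
\end{align}
\caption{Clauses of $\TT_\Sigma$ for the DCPO structure, the operations, and the
inequalities}\label{fig:clauses}
\end{figure}

In a model of $\TT_\Sigma$, the auxiliary relations may hold more often than
intended, and $\lub_I$ may be defined on families that are not directed. The next
lemma shows that this does no harm.

\begin{lemma}\label{lem:dom}
Every model $M$ of $\TT_\Sigma$ determines an algebra $\Dom(M)$ with the same
carrier and order. Every homomorphism $M \to M'$ is a morphism
$\Dom(M) \to \Dom(M')$.
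\end{lemma}
\begin{proof}
\emph{DCPO structure.} The relation $\sle$ is a partial order by~\eqref{h1}. Let
$\alpha : I \to M$ be directed. For $i, j : I$ there exists $k$ with
$\alpha_i, \alpha_j \sle \alpha_k$. Since $\Ub_{*,I,i,j}(\alpha)$ is a
proposition, it follows from~\eqref{h2}. So $\lub_I(\alpha)$ is defined
by~\eqref{h3}, and its value is the supremum of $\alpha$ by~\eqref{h4}.

\emph{Operations.} An admissible map $g : B_a \to M$ satisfies the premises
of~\eqref{h5} with $z_\kappa = \dsup(g \circ \beta_\kappa)$. We let $\op_a(g,c)$
be the value of $\app_{a,c}(g)$. This map is monotone by~\eqref{h6}. For
continuity, let $(G_i, \gamma_i)_{i : I}$ be directed in
$[B_a \to M] \times C_a$, and let $w$ be an upper bound of the elements
$\op_a(G_i, \gamma_i)$. Directedness and monotonicity give
$\op_a(G_i, \gamma_j) \sle w$ for all $i, j$. By~\eqref{h7}, we get
$\op_a(G_i, \dsup\gamma) \sle w$ for all $i$. Now $\Dir_{a,I}(G)$ holds
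by~\eqref{h2}, and $\lub_I(G_{-,b}) \simeq (\dsup G)(b)$ holds for each $b$
because suprema are pointwise. So~\eqref{h8} gives
$\op_a(\dsup G, \dsup\gamma) \sle w$, as required.

\emph{Inequalities.} By induction on $t$, using~\eqref{h9}, we see that
$t \Downarrow_\rho x$ implies $\Val_t(\rho, x)$. The hypothesis in
Definition~\ref{def:valid} thus implies the premises of~\eqref{h10}, and so every
inequality is valid.

\emph{Morphisms.} A homomorphism $h$ preserves $\sle$, so it preserves directed
families. It also preserves the relations $\lub_I(\alpha) \simeq z$, so it is
continuous. Hence it preserves admissible maps, and since it preserves the
relations $\app_{a,c}(g) \simeq z$, it commutes with $\op_a$.
\end{proof}

\begin{lemma}\label{lem:canonical}
Every algebra $X$ in $\WW$ is of the form $\Dom(X^\natural)$ for a model
$X^\natural$ of $\TT_\Sigma$ in $\WW$.
\end{lemma}
\begin{proof}
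We keep the carrier and the order of $X$, and we define
\begin{align*}
\Ub_{n,I,i,j}(G) &\iff \exists k.\, \forall b.\ G_{i,b} \sle G_{k,b} \wedge G_{j,b} \sle G_{k,b}, \\
\Val_t(\rho, x) &\iff t \Downarrow_\rho x, \\
\lub_I(\alpha) \simeq z &\iff \alpha \text{ is directed and } \dsup\alpha = z, \\
\app_{a,c}(g) \simeq z &\iff g \text{ is admissible and } \op_a(g,c) = z .
\end{align*}
For inhabited $I$, the atoms $\Dir_{n,I}(G)$ now say that $(G_{i,-})_i$ is
directed in the pointwise order. So \eqref{h1}--\eqref{h4} hold because $X$ is a
DCPO. The premises of~\eqref{h5} imply that $g$ is admissible.
Clauses~\eqref{h6} and~\eqref{h7} hold because $\op_a$ is continuous. The
premises of~\eqref{h8} imply that $(G_{i,-})_i$ is a directed family of
admissible maps with supremum $g$, so this clause also follows from continuity.
Finally, \eqref{h9} holds by the definition of $\Downarrow$, and~\eqref{h10} is
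Definition~\ref{def:valid}. The suprema and operations of $\Dom(X^\natural)$ are
those of $X$ by construction.
\end{proof}

From here until the end of Section~\ref{sec:initiality}, we assume
$\mathrm{Horn}(\WW)$.

\begin{definition}\label{def:initial}
Let $M$ be the $\WW$-initial model of $\TT_\Sigma$. Consider the rule system on
$\Dom(M)$ with the following rules:
\begin{itemize}
\item for each directed family $\alpha$, the rule with premises $\alpha_i$ and
  conclusion $\dsup\alpha$;
\item for each $a : A$, admissible $g$, and $c : C_a$, the rule with premises
  $g(b)$ and conclusion $\op_a(g,c)$.
\end{itemize}
Let $P$ be the predicate that Lemma~\ref{lem:least} gives for this system. We
define $\Initial_\Sigma = \{ x : M \mid P(x) \}$, with the order inherited from
$M$.
\end{definition}

\begin{lemma}\label{lem:structure}
The poset $\Initial_\Sigma$ is an algebra in $\VV$, and its inclusion into
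$\Dom(M)$ is a morphism.
\end{lemma}
\begin{proof}
By the first kind of rule, $\Initial_\Sigma$ is a DCPO whose suprema are computed
in $\Dom(M)$. In particular, an admissible map into $\Initial_\Sigma$ is
admissible as a map into $\Dom(M)$. By the second kind of rule, the operations
restrict to $\Initial_\Sigma$, and they remain continuous since the order and the
suprema are inherited. The inclusion is thus a morphism of prealgebras that
reflects the order, and Lemma~\ref{lem:reflect} applies.
\end{proof}

\subsection{Initiality}\label{sec:initiality}

We first derive the recursion and induction principles that the QIIT provides
in~\cite[Section~6.2]{CWG}. Initiality then follows by the same argument as
there.

\begin{proposition}\label{prop:rec}
For every algebra $X$ in $\WW$ there is a morphism
$\rec_X : \Initial_\Sigma \to X$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:dom} and~\ref{lem:canonical}, the homomorphism
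$M \to X^\natural$ is a morphism $\Dom(M) \to X$. We compose it with the inclusion
of Lemma~\ref{lem:structure}.
\end{proof}

\begin{proposition}\label{prop:ind}
Let $\Phi : \Initial_\Sigma \to \Omega_\WW$. Suppose that $\Phi(\dsup\alpha)$ holds
whenever $\alpha$ is directed and $\forall i.\, \Phi(\alpha_i)$, and that
$\Phi(\op_a(g,c))$ holds whenever $g$ is admissible and
$\forall b.\, \Phi(g(b))$. Then $\Phi$ holds everywhere.
\end{proposition}
\begin{proof}
The predicate ``$P(x)$ and $\Phi(x)$'' on $M$ is closed under the rules of
Definition~\ref{def:initial}, so it contains $P$.
\end{proof}

\begin{theorem}\label{thm:initial}
For every signature $\Sigma$, the algebra $\Initial_\Sigma$ is $\WW$-initial.
\end{theorem}
\begin{proof}
Existence is Proposition~\ref{prop:rec}. Given morphisms
$h, h' : \Initial_\Sigma \to X$, we apply Proposition~\ref{prop:ind} to the
predicate $h(x) = h'(x)$. If $h \circ \alpha = h' \circ \alpha$, then
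$h(\dsup\alpha) = h'(\dsup\alpha)$ by continuity. If $h \circ g = h' \circ g$,
then $h(\op_a(g,c)) = \op_a(h \circ g, c) = h'(\op_a(g,c))$. Hence $h = h'$.
\end{proof}

A handler for an effect is interpreted by recursion into an algebra~\cite{PPr}.
If the handler has free variables, then this algebra depends on an environment,
and the result has to be continuous in that environment. The usual argument for
recursion with parameters applies to our signatures.

\begin{theorem}\label{thm:param}
Let $D$ and $X$ be DCPOs in $\WW$, with continuous maps
$o_a : D \times [B_a \to X] \times C_a \to X$. Suppose that for each $d : D$ the
operations $o_a(d,-,-)$ make $X$ into an algebra $X_d$. Then the map
$D \times \Initial_\Sigma \to X$ that sends $(d,x)$ to $\rec_{X_d}(x)$ is
continuous.
\end{theorem}
\begin{proof}
Let $X^D$ be the DCPO of continuous maps, with evaluation maps
$\mathrm{ev}_d : X^D \to X$. The map $(d, G) \mapsto \mathrm{ev}_d \circ G$ from
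$D \times [B_a \to X^D]$ to $[B_a \to X]$ is continuous, because evaluation is
continuous and suprema are pointwise. By currying,
\[
\op_a(G,c) = \lambda d.\ o_a(d, \mathrm{ev}_d \circ G, c)
\]
makes $X^D$ into a prealgebra. Each $\mathrm{ev}_d : X^D \to X_d$ is a morphism,
and together these reflect the order. By Lemma~\ref{lem:reflect}, $X^D$ is an
algebra. Uniqueness gives $\rec_{X_d} = \mathrm{ev}_d \circ \rec_{X^D}$, so the
map in the statement is obtained by uncurrying the continuous map $\rec_{X^D}$.
\end{proof}

\subsection{Necessity of QW-Types}\label{sec:necessity}

\begin{theorem}\label{thm:converse}
If every basic signature has a $\WW$-initial algebra, then every equational theory
has a $\WW$-initial model.
\end{theorem}
\begin{proof}
Let $\EE$ be an equational theory. Let $\Sigma$ be the basic signature with the
same operations, with discrete arities and constants $\mathbf{1}$, and with the
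inequalities $l_e \fle r_e$ and $r_e \fle l_e$ for each equation. By
antisymmetry, the underlying set $UX$ of an algebra $X$ is a model of $\EE$.

For a set $N$, let $\Delta N$ be $N$ ordered by equality. A directed family in
$\Delta N$ is inhabited and constant, so it has a unique value, which is its
supremum. Hence $\Delta N$ is a DCPO, and every map from it to a DCPO is
continuous. The order on $[B_a \to \Delta N] \times \mathbf{1}$ is also equality.
It follows that $\Delta N$ is an algebra for each model $N$ of $\EE$, and that the
morphisms $\Delta N \to \Delta N'$ are exactly the homomorphisms $N \to N'$.

Let $X$ be the $\WW$-initial algebra, and let $h : X \to \Delta UX$ be the unique
morphism. The identity function is a morphism $\Delta UX \to X$, and its composite
with $h$ is the identity of $X$ by initiality. So $h$ is the identity function,
and $X \cong \Delta UX$. For each model $N$ in $\WW$, the homomorphisms
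$UX \to N$ therefore correspond to the morphisms $X \to \Delta N$, of which there
is exactly one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two implications are Theorems~\ref{thm:horn} and~\ref{thm:initial}. The
third holds because basic signatures are signatures, and the fourth is
Theorem~\ref{thm:converse}. None of the theories, signatures, and rule systems
that we used to define the objects mentions $\WW$. So if the given objects are
initial with respect to all universes, then so are the constructed ones.
\end{proof}

Fiore, Pitts, and Steenkamp work in the extensional type theory of toposes with a
natural numbers object and universes. They assume that the universes satisfy the
axiom of weakly initial sets of covers (WISC), a weak choice principle that holds
in Grothendieck toposes and realizability toposes over classical sets. Their main
theorem~\cite{FPS22} implies that every equational theory in a universe then has
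a model that is initial among the models in that universe.

\begin{corollary}\label{cor:wisc}
In the type theory of~\cite{FPS22}, with universes that satisfy WISC, every Horn
theory has a $\VV$-initial model and every signature has a $\VV$-initial algebra.
\end{corollary}
\begin{proof}
The cited theorem gives $\mathrm{QW}(\VV)$. That type theory has an impredicative
type of propositions in the lowest universe and satisfies unique choice, so
Remark~\ref{rem:resizing} applies. Now use Theorems~\ref{thm:horn}
and~\ref{thm:initial} with $\WW = \VV$.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we assume QW-types. The examples of~\cite[Section~7]{CWG}, namely
coalesced sums, coequalizers, smash products, free pointed DCPOs, and
powerdomains, come from basic signatures, so they can be built from QW-types. We
first treat free algebras and colimits for our signatures, and then we give two
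examples that use the new features.

\subsection{Free Algebras and Colimits}

\begin{proposition}\label{prop:free}
Let $\Sigma$ be a signature. Every DCPO in $\VV$ has a free algebra in $\VV$, and
every diagram of algebras in $\VV$, indexed by a graph in $\VV$, has a colimit in
$\VV$.
\end{proposition}
\begin{proof}
For a DCPO $D$, we follow~\cite{CWG} and add an operation with empty arity and
constant $D$. An algebra for the new signature is a $\Sigma$-algebra $X$ with a
continuous map $D \to X$, so the initial one is free on $D$.

For a diagram $(X_k)_k$, we add an operation $\iota_k$ with empty arity and
constant $X_k$ for each $k$. We also add the equations
\[
\iota_k(\op_a(g,c)) = \constr_a(\lambda b.\ \iota_k(g(b)), c),
\qquad
\iota_{k'}(h(x)) = \iota_k(x),
\]
the first for all $a$, $g : [B_a \to X_k]$, and $c : C_a$, and the second for all
edges $h : X_k \to X_{k'}$ and $x : X_k$. All these terms have values in every
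prealgebra, because $\iota_k$ is continuous. The algebras for the new signature
are thus the cocones of the diagram, and the initial one is its colimit.
\end{proof}

\subsection{Bounded Joins}

In an algebra for the signature $\Sigma_{\mathrm{bj}}$ of Example~\ref{ex:join},
the inequalities say that $\join(x,y,z)$ is the least upper bound $x \vee y$
whenever $x, y \sle z$. Conversely, if bounded pairs in a DCPO have joins, then
this operation is continuous, since
$(\dsup_i x_i) \vee (\dsup_i y_i) = \dsup_i (x_i \vee y_i)$. So the algebras are
the DCPOs with joins of bounded pairs, and the morphisms are the continuous maps
that preserve these joins. By Proposition~\ref{prop:free}, every DCPO in $\VV$
has a free completion of this kind.

This example shows that our signatures are more expressive than the basic ones.
For that purpose we may reason classically, because a constructive presentation
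by a basic signature would also be a classical one.

\begin{proposition}\label{prop:strict}
Assume excluded middle. There is no basic signature whose category of algebras is
isomorphic, over the category of DCPOs, to that of $\Sigma_{\mathrm{bj}}$.
\end{proposition}
\begin{proof}
With excluded middle, a directed family in a finite poset has a greatest member.
So finite posets are DCPOs, and monotone maps between them are continuous. Let
$X$ be $\{0,1,2\}$ ordered by equality, and let $X'$ be $\{0,1,m,2\}$ with
$0, 1 < m < 2$. Both have joins of bounded pairs, and the inclusion $X \to X'$
preserves them.

Suppose that $\Sigma$ is a basic signature as in the statement. Then $X \to X'$ is
a morphism of $\Sigma$-algebras. Let $X''$ be its image, with the order inherited
from $X'$. Every map $B_a \to X''$ lifts to a map $B_a \to X$, which is admissible
because $B_a$ is discrete. So $X''$ is closed under the operations of $X'$. By
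Lemma~\ref{lem:reflect}, it is a $\Sigma$-algebra, and the inclusion
$X'' \to X'$ is a morphism. This inclusion must then preserve joins of bounded
pairs. But $0 \vee 1$ is $2$ in $X''$ and $m$ in $X'$.
\end{proof}

\subsection{State over a Domain}

Premises allow us to restrict a law to admissible assignments. If the variables
$(x_b)_{b : B}$ are indexed by an arity $B$, then the premises
\begin{equation}\label{eq:context}
(x_b \fle x_{b'})_{b \le b'}, \qquad
\bigl(x_{b_\kappa} \fle \tsup_{I_\kappa}(\lambda i.\ x_{\beta_\kappa(i)})\bigr)_\kappa
\end{equation}
hold exactly when the assignment $B \to X$ is admissible. We use this for the
theory of state~\cite{PP} in the case where the states form a DCPO.

\begin{example}
Let $D$ be a DCPO in $\VV$. We take an operation $\sget$ with arity $D$ and
constant $\mathbf{1}$, and an operation $\sput$ with arity $\mathbf{1}$ and
constant $D$. The equations are
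\begin{align*}
\sget(\lambda d.\ \sput_d(x)) &= x, &
\sput_d(\sget(\lambda d'.\ x_{d'})) &= \sput_d(x_d), \\
\sput_d(\sput_{d'}(x)) &= \sput_{d'}(x), &
\sget(\lambda d.\ \sget(\lambda d'.\ x_{d,d'})) &= \sget(\lambda d.\ x_{d,d}),
\end{align*}
where the two on the right have the premises~\eqref{eq:context} for $B = D$ and
$B = D \times D$, respectively.
\end{example}

Under these premises all terms have values. An algebra is therefore a DCPO $X$
with continuous maps $\sget : X^D \to X$ and $\sput : X \times D \to X$ that
satisfy the four laws. Here $\sget$ only takes continuations that are continuous
in the state. With a discrete arity, it would have to accept all functions
$D \to X$.

\section{Related Work}\label{sec:related}

The closest work is that of Van Collem, Van der Weide, and Geuvers~\cite{CWG}. We
take from it the problem, the use of a constant DCPO in each operation, and the
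passage from initial to free algebras. Their construction has definitional
computation rules and is formalized in Cubical Agda. Ours needs only QW-types and
covers more signatures. For the special case of partiality and $\omega$-complete
partial orders, Chapman, Uustalu, and Veltri~\cite{CUV} already gave a
construction from a quotient inductive type without induction-induction.

Free DCPO algebras for finitary operations are well understood in impredicative
foundations~\cite{AJ,JMV}. The additional features of our signatures also have
classical precedents. Arities that are objects of the base category go back to
Kelly and Power~\cite{KP}, and posets are used as arities by Ad\'amek, Ford,
Milius, and Schr\"oder~\cite{AFMS}. Terms with formal suprema are due to Ad\'amek,
Nelson, and Reiterman~\cite{ANR}; see also~\cite{ADV}. Our contribution is the
existence theorem for these features with arbitrary arities, without choice or
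impredicativity.

QW-types were introduced by Fiore, Pitts, and Steenkamp~\cite{FPS20,FPS22}, and
Corollary~\ref{cor:conditional} supplies the encoding of conditional equations
that their work leaves open. The existence of QW-types is a real assumption.
Blass~\cite{Blass} showed, relative to a large cardinal hypothesis, that ZF does
not prove that all infinitary equational theories have initial models, and
Lumsdaine and Shulman~\cite{LS} turned his example into a higher inductive type.
Initial models of finitary partial Horn theories were constructed predicatively
by Palmgren and Vickers~\cite{PV}, and Parker~\cite{Parker} treats the infinitary
case using choice. Pitts and Steenkamp~\cite{PS} and Van den Berg~\cite{Berg} give
constructive initial algebra theorems by transfinite iteration, for functors that
preserve suitable colimits. We do not need such a preservation property.

Several other reductions between classes of inductive types are known. Kaposi,
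Kov\'acs, and Lafont~\cite{KKL} reduce finitary inductive-inductive types without
equations to inductive families. Kov\'acs and Kaposi~\cite{KK} construct
infinitary QIITs from a theory of signatures, which is itself a QIIT. Avrillon et
al.~\cite{AKLNR} reduce generalised algebraic theories to theories with two
sorts. They also recover a model of the original theory as a core of a model of
the translated one, but their second sort is still indexed over the first.

Finally, the ingredients of Section~\ref{sec:models} have separate histories. The
encoding of premises by an additional operation is studied in classical finitary
logic by Claessen and Smallbone~\cite{CS}. Treating partial operations as total
ones together with an existence predicate goes back to Scott~\cite{Scott}, and
the passage from a weakly initial object to its least subobject is familiar from
the adjoint functor theorems. To the best of our knowledge, it is new that these
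combine, through Lemmas~\ref{lem:power}, \ref{lem:guard}, and~\ref{lem:least},
into a constructive and predicative reduction to QW-types.

\section{Conclusions and Future Work}\label{sec:conclusion}

We have shown that initial DCPO algebras exist exactly when QW-types do. This
holds for the signatures of~\cite{CWG}, and it remains true after adding ordered
arities, suprema in terms, and conditional inequalities. The reason is that
QW-types already provide initial models for all infinitary partial Horn theories.

Some questions remain. We have not translated a general syntax of infinitary
QIITs, such as that of~\cite{KK}, into Horn theories. Such a translation would
reduce all of these types to QW-types. We also do not know whether
$\mathrm{QW}(\WW)$ implies $\mathrm{Horn}(\WW)$ for a single fixed universe
without resizing. Lastly, it would be useful to formalize the construction. In
the equational theories that it uses, operations are nested at most three deep,
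so the required QW-types can be declared without a recursive interpretation of
terms.

\end{document}
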